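\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sss}{\mathsf s}
\newcommand{\ssy}{\mathsf y}
\newcommand{\bs}{\boldsymbol}
\newcommand{\res}{\mathop{\rm res}}

\begin{document}

\title[Fermionic screenings and generalized $qq$-characters]
{Currents commuting with fermionic screening operators and generalized $qq$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

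\begin{abstract}
For any deformed Cartan matrix of fermionic type, we describe the sums of vertex operators which formally commute with the screening operators. The sums may be infinite, and may contain derivatives and poles of any order. An explicit change of normalization puts them in bijection with generalized $qq$-characters, whose definition does not involve the values of the parameters. This turns the existence theorem of Feigin, Jimbo and Mukhin into an equivalence, and gives a product formula for the coefficients.

The converse which these authors expected fails in its original form, already for a nine-term current of type $\gl_{2,1}$. We prove a corrected version. We also show that every vertex operator is the top term of a commuting current.
\end{abstract}

\maketitle

\section{Introduction}
A deformed $W$-algebra consists of currents commuting with a family of screening operators, \cite{FR}. The known currents are sums of vertex operators, and the list of summands is recorded by a $qq$-character, \cite{N}, \cite{KP}. One would like this correspondence to be exact. Each $qq$-character should give a current with computable coefficients, and each current should arise in this way.

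For fermionic screening currents the problem was taken up by Feigin, Jimbo and Mukhin, who defined tame $qq$-characters for any deformed Cartan matrix of fermionic type. Tameness means that the contractions with the screening currents have only simple poles. Their main result, \cite[Theorem 6.1]{FJM1}, concerns a finite, simple, tame $qq$-character. It says that the corresponding vertex operators admit non-zero coefficients, unique up to a common factor, for which the sum formally commutes with the screening operators. They expected every commuting sum with simple poles to come from a $qq$-character, and left higher poles for further study.

Assakaf \cite{A} recently proved a counterpart of this theorem for the bosonic screening currents of \cite{FR}, again for finite sums without derivatives. Derivatives are known to appear beyond the tame case, see \cite{BP}, \cite{N}, \cite{KN}. We are not aware of a general converse in either setting.

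\medskip

The main result of this paper is Theorem \ref{main}. It gives a bijection between the currents commuting with the screening operators and combinatorial objects which we call generalized $qq$-characters. There is no restriction on the Cartan matrix of fermionic type, on the degree, on the order of the poles, or on derivatives. Infinite sums are only required to be locally finite, so that the commutator is defined. The theorem has the following consequences.

First, every tame $qq$-character, finite or not and simple or not, gives a current. Its coefficients are given by the product formula \eqref{kappa}, see Corollary \ref{direct}.

Second, the expected converse is false. We give a current of type $\gl_{2,1}$ with nine terms, degree zero and simple poles which is not even a linear combination of currents of tame $qq$-characters. The converse becomes true after two changes: a block must be allowed to jump over inverse variables, and blocks must be allowed to enter with arbitrary coefficients. This holds when each color interacts non-trivially with another one, see Corollaries \ref{converse} and \ref{false}. A related example disproves the fusion conjecture \cite[Conjecture 2.2]{FJM1}.

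Third, the algorithm of \cite{FJM1}, which may fail, extends to one which never does. Hence every vertex operator is the top term of a commuting current, see Theorem \ref{alg} and Corollary \ref{top}.

\medskip

The idea of the proof is to remove the regular part of all contractions at once, by the exponential of a second order differential operator. The screening operators then become Koszul differentials. Exponentials of this kind go back to \cite{FLM}. They are related to the twisting of vertex algebras by bicharacters, \cite{B}, \cite{AB}, see also \cite{JKLT}. Our description of the kernel is an analog of the theorem of Frenkel and Mukhin on $q$-characters, \cite[Theorem 5.1]{FM}, and our algorithm descends from theirs. Formula \eqref{kappa} has the shape of the localization weights used for quiver gauge theories in \cite{N}, \cite{KP}, \cite{KN}.

Some questions remain open. We do not decide which top terms belong to finite currents, and we treat infinite sums only formally. The key identity \eqref{intertwine} also holds for bosonic screening currents, but we do not describe the blocks in that case.

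\medskip

Section \ref{sec qq} is combinatorial. It contains the definition of generalized $qq$-characters, the description of blocks, and the algorithm. Section \ref{sec ex} gives examples. Vertex operators and the main theorem appear in Section \ref{sec ff}.

\section{The generalized $qq$-characters}\label{sec qq}

\subsection{The terminology}
Let $\Gamma$ be the group of Laurent monomials in finitely many independent variables $q,q_1,q_2,\dots$. Let $R=\Z[\Gamma]$, and let $\K$ be its field of fractions. We write $f\mapsto\bar f$ for the involution of $\K$ which inverts the elements of $\Gamma$. Cosets of $q^{2\Z}$ in $\Gamma$ are called orbits.

Fix a finite set $I$ of colors and a Cartan matrix of fermionic type. This is a non-degenerate matrix $C=(c_{ij})_{i,j\in I}$ with
$$
c_{ij}=\sigma_{ij}-\sigma_{ij}^{-1},\qquad \sigma_{ij}=\sigma_{ji}\in\Gamma,\qquad \sigma_{ii}=q .
$$
We call a color $i$ \emph{coupled} if $\sigma_{ij}\notin q^{\Z}$ for some $j$. In the types $\gl$, $\mathfrak{osp}$ and D$(2,1;\alpha)$ of \cite{FJM1}, with $|I|\geq2$, all colors are coupled.

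Let $y_i$ be the standard basis of $\K^I$, and set
$$
\alpha_i=\sum_jc_{ij}y_j,\qquad s_i=-\frac{\alpha_i}{q-q^{-1}} .
$$
The $s_i$ form a basis of $\K^I$, and the $i$-th component of $s_i$ is $-1$. If $\sigma_{ij}\notin q^\Z$, then $c_{ij}$ and $q-q^{-1}$ are coprime in $\Q[\Gamma]$. Hence, for a coupled color $i$ and $f\in\Q[\Gamma]$,
\begin{equation}\label{coprime}
fs_i\in\Q[\Gamma]^I\quad\Longleftrightarrow\quad q-q^{-1}\ \text{divides}\ f .
\end{equation}

Let $\cA$ be the commutative $\C$-algebra generated by symbols $e^p$ and $p^{(k)}$, where $p\in\K^I$, $k\geq1$. The only relations are $e^0=1$, $e^pe^{p'}=e^{p+p'}$, and the $\Q$-linearity of $p^{(k)}$ in $p$. The symbols $p^{(k)}$ will stand for derivatives. For $a\in\Gamma$ put
$$
E(p,u)=e^p\exp\Bigl(\sum_{k\geq1}p^{(k)}u^k\Bigr),\qquad
Y_{i,a}(u)=E(ay_i,u),\qquad S_{i,a}(u)=E(as_i,u).
$$
We omit the argument when $u=0$. The affine roots are
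$$
A_{i,a}=e^{a\alpha_i}=\prod_jY_{j,a\sigma_{ij}}Y_{j,a\sigma_{ij}^{-1}}^{-1}=S_{i,q^{-1}a}\,S_{i,qa}^{-1}.
$$
They are multiplicatively independent because $\det C\neq0$.

Let $\cY\subset\cA$ be the subalgebra generated by the $Y_{i,a}^{\pm1}$ and the $(ay_i)^{(k)}$. It is spanned by the Taylor coefficients of the products
\begin{equation}\label{X}
X=\prod_rY_{j_r,b_r}(v_r)^{n_r}\qquad(n_r\in\Z).
\end{equation}
A \emph{monomial} is a product $m=\prod Y_{i,a}^{m_{i,a}}$. Its degree is the vector $(\sum_am_{i,a})_{i\in I}$. A \emph{term} is a product $mf$, where $f$ is a polynomial in the $(ay_i)^{(k)}$. A \emph{series} is a formal sum $\sum_mmf_m$. Different degrees never interact below, so we fix a degree $h=(h_i)\in\Z^I$ and consider series of degree $h$.

Monomials $e^p$ and $e^{p'}$ lie in the same \emph{$i$-class} if $p-p'\in Rs_i$. For a coupled color, \eqref{coprime} shows that this means that their ratio is a product of the $A_{i,a}^{\pm1}$. A series is \emph{locally finite} if, for every $i$, each $i$-class contains only finitely many of its monomials.

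\subsection{The definition}
We need two sign functions. Fix $\tau:\Gamma\to\{\pm1\}$ with $\tau(q^2a)=-\tau(a)$. Fix $\varepsilon:\Gamma\setminus\{1\}\to\{\pm1\}$ with
\begin{equation}\label{eps}
\varepsilon(\gamma^{-1})=-\varepsilon(\gamma),\qquad
\varepsilon(q^2\gamma)=-\varepsilon(\gamma)\quad(\gamma\neq1,q^{-2}).
\end{equation}
Namely, we put $\varepsilon(q^{2k})=(-1)^k\operatorname{sgn}k$ and $\varepsilon(q^{2k+1})=(-1)^k$. The other orbits form pairs of mutually inverse ones. On one orbit of each pair we choose alternating signs, and we extend by the first rule.

Set $\omega(1,u)=u$, and $\omega(\gamma,u)=\varepsilon(\gamma)$ for $\gamma\neq1$. Then $\omega(\gamma^{-1},-u)=-\omega(\gamma,u)$. For $X$ as in \eqref{X}, let
$$
\Omega_{i,a}=\prod_{r:\,j_r=i}\omega(a/b_r,u-v_r)^{-n_r},
$$
expanded in powers of the $v_r$. The rule $X\mapsto\Omega_{i,a}X$ defines an algebra homomorphism $\cY\to\cY[u,u^{-1}]$. The \emph{combinatorial screening operator} is
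\begin{equation}\label{d}
d_iX=\sum_{a\in\Gamma}\tau(a)^{h_i}\res_{u=0}\ \Omega_{i,a}\,S_{i,a}(u)\,X\,du\ \in\cA .
\end{equation}
Only $a=b_r$ can contribute. Terms from different $i$-classes give different exponentials $e^p$, so $d_i$ is defined on locally finite series.

A \emph{generalized $qq$-character} is a locally finite series $\chi$ such that $d_i\chi=0$ for all $i\in I$. This is a system of linear equations with rational coefficients, in which the elements of $\Gamma$ serve only as labels.

\subsection{Blocks}
We now solve the equation $d_i\chi=0$ for a fixed color $i$. Let $\cY'\subset\cY$ be the subalgebra generated by the variables of colors $j\neq i$. Define $\cY'$-linear operators on $\cY$ by
$$
\psi_a(u)X=\Omega_{i,a}\,Y_{i,a}(u)^{-1}X,\qquad
\psi^*_a(u)X=\Omega_{i,a}^{-1}\,Y_{i,a}(u)X .
$$
For $k\geq0$, let $\psi_{a,k}$ and $\psi^*_{a,k}$ be the coefficients of $u^k$. Put $\psi^*_a(u)_+=\sum_{k\geq0}\psi^*_{a,k}u^k$.

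For one value of $a$ these are the standard vertex operators of the boson-fermion correspondence, \cite[Theorem 14.10]{K}. For different $a$ they act, up to sign, in different tensor factors, and they anticommute by \eqref{eps}. Thus the correspondence gives the following facts.
\begin{itemize}
\item The only non-zero anticommutators are $\{\psi_a(u),\psi_a^*(v)\}=\sum_{k\in\Z}u^{-k-1}v^k$.
\item Application to $1$ identifies $\cY$ with the exterior algebra over $\cY'$ generated by all $\psi_{a,k}$, $\psi^*_{a,k}$ with $k\geq0$.
\item We have $Y_{i,a}^{-k}=\pm\psi_{a,k-1}\cdots\psi_{a,0}\,1$ for $k\geq1$.
\end{itemize}

Put $\eta=s_i+y_i$, $H_a(u)=E(a\eta,u)=\sum_kH_{a,k}u^k$, and $t_a=\tau(a)^{h_i}$. The $i$-th component of $\eta$ vanishes, so $H_a(u)$ is a scalar for the fermions. In degree $h$, the operator $d_i$ coincides with
$$
d=\sum_at_a\res_{u=0}H_a(u)\psi_a(u)\,du .
$$
Since $d1=0$, the anticommutation relations show that $d$ is the odd derivation of the exterior algebra given by
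\begin{equation}\label{koszul}
d\psi_{a,k}=0,\qquad d\psi^*_a(v)_+=t_aH_a(v).
\end{equation}

The ratio $H_a(v)/H_{q^{-2}a}(v)$ is an invertible element of $\cY'[[v]]$. Its value at $v=0$ is $A_{i,q^{-1}a}^{-1}Y_{i,a}Y_{i,q^{-2}a}^{-1}$. Define
$$
\beta_a(v)=\sum_{k\geq0}\beta_{a,k}v^k=\psi^*_a(v)_+-(-1)^{h_i}\frac{H_a(v)}{H_{q^{-2}a}(v)}\,\psi^*_{q^{-2}a}(v)_+ .
$$
Let $\Phi_i$ be the $\cY'$-linear endomorphism of the exterior algebra which fixes $\psi_{a,k}$ and sends $\psi^*_{a,k}$ to $\beta_{a,k}$. We call the elements of its image \emph{blocks} of color $i$. The map $\Phi_i$ preserves the degree and is triangular:
\begin{equation}\label{triang}
\Phi_i(mf)=mf+\bigl(\text{finitely many terms with monomials } mA_{i,a_1}^{-1}\cdots A_{i,a_l}^{-1},\ l\geq1\bigr).
\end{equation}

\begin{prop}\label{blocks}
The map $\Phi_i$ is injective, and $d_i\Phi_i=0$. If $i$ is coupled, then every finite sum of terms killed by $d_i$ is a block of color $i$.
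\end{prop}
\begin{proof}
Injectivity follows from \eqref{triang}. Since $t_{q^{-2}a}=(-1)^{h_i}t_a$, formula \eqref{koszul} gives $d\beta_{a,k}=0$.

Let $i$ be coupled. Choose a point $a_o$ in each orbit $o$, and for $a\in o$ set
$$
\xi_a(v)=\sum_{k\geq0}\xi_{a,k}v^k=t_a\frac{H_{a_o}(v)}{H_a(v)}\,\psi^*_a(v)_+ .
$$
The prefactor is invertible in $\cY'[[v]]$. Hence the $\xi_{a,k}$ can replace the $\psi^*_{a,k}$ as free generators, and $d\xi_{a,k}=H_{a_o,k}$. We change generators once more, to the $\xi_{a_o,k}$ and the differences $\xi_{a,k}-\xi_{q^{-2}a,k}$. We have
$$
\xi_a(v)-\xi_{q^{-2}a}(v)=t_a\frac{H_{a_o}(v)}{H_a(v)}\,\beta_a(v),
$$
so the differences span the same $\cY'$-module as the $\beta_{a,k}$. In the new generators,
$$
d=\sum_{o,k}H_{a_o,k}\,\frac{\partial}{\partial\xi_{a_o,k}} .
$$

By \eqref{coprime}, the vectors $a_o\eta$ are linearly independent over $\Q$ modulo $\Q[\Gamma]^I$. Therefore the elements $e^{a_o\eta}$ and $(a_o\eta)^{(k)}$ are algebraically independent over $\cY$, and the $H_{a_o,k}$ are linearly independent over $\cY$. So $d$ kills an element if and only if it involves no $\xi_{a_o,k}$. Such elements form the image of $\Phi_i$.
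\end{proof}

Thus, when all colors are coupled, a locally finite series is a generalized $qq$-character if and only if its part in every $i$-class is a block of color $i$.

\medskip

\noindent{\it Remark.} If $i$ is not coupled, then $H_a(v)\in\cY'[[v]]$. In this case we define instead $\xi_a(v)=t_aH_a(v)^{-1}\psi^*_a(v)_+$, so that $d\xi_a(v)=1$. The kernel of $d$ is then generated over $\cY'$ by the $\psi_{a,k}$, the $\xi_{a,k}$ with $k\geq1$, and all differences $\xi_{a,0}-\xi_{b,0}$. \qed

\subsection{The case of simple poles}
We keep the color $i$ fixed. A monomial $m$ is \emph{$i$-tame} if $m_{i,a}\leq1$ for all $a$. We then call $a$ a \emph{particle} if $m_{i,a}=1$, and a \emph{hole} if $m_{i,a}<0$. Formula \eqref{d} becomes
\begin{equation}\label{dtame}
d_im=\sum_{\text{particles }a}t_a\prod_{b\neq a}\varepsilon(a/b)^{m_{i,b}}\ mS_{i,a}.
\end{equation}

If $a$ is not a hole, let $a^-=q^{-2k}a$, where $k\geq1$ is the least integer for which this point is not a hole. Put
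$$
\theta_a=\prod_{0<l<k}(-1)^{1+m_{i,q^{-2l}a}}.
$$
Note that $\theta_a=1$ if all exponents of $m$ are $0,\pm1$. Multiplication by
$$
S_{i,a}/S_{i,a^-}=\prod_{l=1}^kA^{-1}_{i,q^{1-2l}a}
$$
moves a particle from $a$ to $a^-$. Define the \emph{extended block}
$$
B_i(m)=m\sum_J\prod_{a\in J}\theta_a\frac{S_{i,a}}{S_{i,a^-}} .
$$
The sum is over the sets $J$ of particles for which the resulting monomial is $i$-tame. We say that $B_i(m)$ \emph{has a jump} if $a^-\neq q^{-2}a$ for some particle $a$.

An elementary block of \cite[Section 2.2]{FJM1} is a sum
$$
m\bigl(1+A_{i,qa}^{-1}+A_{i,qa}^{-1}A_{i,q^3a}^{-1}+\dots+A_{i,qa}^{-1}\cdots A_{i,q^{2k-1}a}^{-1}\bigr),
$$
where the particles of $m$ are $q^2a,\dots,q^{2k}a$, the point $a$ is not a hole, and all monomials have exponents $0,\pm1$. A \emph{tame $qq$-character} is a series which, for each $i$, is a sum of products of elementary blocks of color $i$, where different factors of a product have no common variables. Each such product is an extended block $B_i(m)$ without jumps. A monomial is \emph{dominant} if, for every color, it is the first monomial $m$ of its product.

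\begin{prop}\label{tame}
We have $d_iB_i(m)=0$. If $B_i(m)$ has no jump, then $B_i(m)=\Phi_i(m)$. If $i$ is coupled, then the $B_i(m)$ form a basis of the space of finite linear combinations of $i$-tame monomials killed by $d_i$.
\end{prop}
\begin{proof}
Let $\bar m$ be $m$ with its particles removed. Then $m=\pm\prod_a\psi^*_{a,0}\,\bar m$, the product being over the particles, and $d\bar m=0$. Let $Z$ be $\prod_a(\xi_{a,0}-\xi_{a^-,0})\,\bar m$, multiplied by a signed monomial of $\cY'$ so that its first term is $m$. Then $dZ=0$, and $Z$ has the same monomials as $B_i(m)$, with coefficients $\pm1$. If there is no jump, then $Z=\Phi_i(m)$.

We compare the signs. Let $m'$ and $m''$ correspond to sets $J$ and $J\cup\{a\}$, so that $m'S_{i,a}=m''S_{i,a^-}$. No other monomial of $Z$ contributes to this exponential in $dZ$. Indeed, split the particles of $m$ into maximal chains $b,b^-,(b^-)^-,\dots$, and add to each chain the next point. Every monomial of $Z$ leaves exactly one point of each enlarged chain empty. After a particle is removed, one chain has two empty points, and there are only two ways to fill one of them.

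Write $a^-=q^{-2k}a$. For $b\neq a,a^-$, the ratio $\varepsilon(a/b)/\varepsilon(a^-/b)$ is $(-1)^{k+1}$ if $b=q^{-2l}a$ with $0<l<k$, and is $(-1)^k$ otherwise. By \eqref{dtame}, the ratio of the contributions of $m'$ and $m''$ is
$$
(-1)^{kh_i}\,(-1)^{k(h_i-1)}\prod_{0<l<k}(-1)^{m_{i,q^{-2l}a}}=-\theta_a .
$$
So the coefficients of $m'$ and $m''$ in $Z$ differ by the factor $\theta_a$. Every $J$ is reached from $\emptyset$ by such steps. Hence $Z=B_i(m)$.

The $B_i(m)$ are linearly independent by triangularity. To see that they span, note that $d$ does not change the holes or their exponents, so we may fix these. The $i$-tame monomials with given holes span an exterior algebra over $\C[Y_{j,b}^{\pm1}]_{j\neq i}$, generated by the $\psi^*_{a,0}$ where $a$ is not a hole. Now the proof of Proposition \ref{blocks} applies, with $k=0$, with $a_o$ not a hole, and with $a^-$ in place of $q^{-2}a$.
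\end{proof}

\subsection{The algorithm}
Fix a monomial $m_+$ of degree $h$. A monomial
\begin{equation}\label{cone}
m=m_+A_{i_1,a_1}^{-1}\cdots A_{i_n,a_n}^{-1}
\end{equation}
has \emph{depth} $\bs l=(l_i)$, where $l_i$ is the number of factors of color $i$. Let $\cO$ be the space of series in such monomials which have finitely many terms of each depth. An \emph{$i$-line} is a set of depths with fixed $l_j$ for all $j\neq i$. A series in $\cO$ is \emph{$i$-finite} if it has finitely many terms on each $i$-line. It is \emph{line-finite} if this holds for all $i$. Monomials \eqref{cone} of one $i$-class lie on one $i$-line, so line-finite series are locally finite.

By \eqref{triang}, the map $\Phi_i$ acts on $\cO$, is invertible there, and preserves $i$-lines. Proposition \ref{blocks} gives
\begin{equation}\label{crit}
\Phi_i^{-1}\chi\ \text{is $i$-finite}\quad\Longrightarrow\quad\chi\ \text{is $i$-finite and}\ d_i\chi=0 .
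\end{equation}
For a coupled color the converse holds too. Indeed, the part of $\chi$ on an $i$-line is then $\Phi_i(X)$ with $X$ finite. By \eqref{triang}, the maximal monomials of $X$ occur in $\chi$, so $X$ lies in $\cO$ and on the same line.

Given a term $m_+f$, we construct series $\chi$ and $X^{(i)}$, $i\in I$, by induction on $n$ in \eqref{cone}. A subscript $m$ denotes the term with monomial $m$. We start with $\chi_{m_+}=X^{(i)}_{m_+}=m_+f$. For $m\neq m_+$, let $r_{i,m}$ be the term with monomial $m$ in $\sum_{m'}\Phi_i(X^{(i)}_{m'})$, where $m'$ runs over the monomials with smaller $n$. If all $r_{i,m}$ vanish, put $\chi_m=0$. Otherwise let $\chi_m$ be any one of the non-zero $r_{i,m}$. Finally, put $X^{(i)}_m=\chi_m-r_{i,m}$.

Each step creates finitely many terms. So $\chi\in\cO$, and $\chi=\Phi_iX^{(i)}$ for all $i$.

\begin{thm}\label{alg}
\begin{enumerate}
\item For every term $m_+f$, the algorithm produces a line-finite generalized $qq$-character with top term $m_+f$.
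\item Suppose that a tame $qq$-character consists of distinct monomials of the form \eqref{cone}, and that $m_+$ is its only dominant monomial. Then the algorithm started from $m_+$ returns it.
\item Suppose that all colors are coupled. For each depth $\bs l$ choose a color $i(\bs l)$ for which $l_i$ is maximal. Let $\Pi\chi$ be the series whose part of depth $\bs l$ is that of $\Phi_{i(\bs l)}^{-1}\chi$. Then $\Pi$ is an isomorphism from the space of line-finite generalized $qq$-characters in $\cO$ onto the space of all line-finite series in $\cO$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By \eqref{crit}, it suffices to show that $X^{(i)}$ is finite on each $i$-line $L$. We use induction on $\sum_{j\neq i}l_j$. On the finitely many $i$-lines where this sum is smaller, $X^{(i)}$ is finite, and hence so is $\chi$. Thus $\chi$ vanishes on those lines for $l_i>M$, for some $M\geq0$.

Let $m$ have depth $\bs l\in L$ with $l_i>M$, and let $j\neq i$. Since $X^{(j)}=\Phi_j^{-1}\chi$, the element $r_{j,m}$ depends linearly on the parts of $\chi$ whose depths are obtained from $\bs l$ by decreasing $l_j$. All these parts vanish. Hence $r_{j,m}=0$ for all $j\neq i$. It follows that $\chi_m=r_{i,m}$ and $X^{(i)}_m=0$.

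(2) By Proposition \ref{tame}, the given character is $\sum_{m\in D_i}\Phi_i(m)$, where $D_i$ is the set of first monomials of its products of blocks of color $i$. Assume inductively that, at the earlier steps, $X^{(i)}$ agrees with $\sum_{m\in D_i}m$. Then $r_{i,m}=m$ if $m$ occurs in the character and $m\notin D_i$, and $r_{i,m}=0$ otherwise. Every monomial of the character other than $m_+$ lies outside some $D_i$. Hence $\chi_m$ and $X^{(i)}_m$ have the required values.

(3) The map $\Pi$ is the identity plus a map which increases the depth, so it is bijective on $\cO$. On each $i$-line, $\Pi\chi$ and $\Phi_i^{-1}\chi$ agree for large $l_i$. So $\Pi\chi$ is $i$-finite if and only if $\Phi_i^{-1}\chi$ is. It remains to apply \eqref{crit} and its converse.
\end{proof}

In general the output is infinite and depends on the choices made.

\section{Examples}\label{sec ex}

\subsection{A double pole}
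Let $m=Y_{i,a}^2=\psi^*_{a,1}\psi^*_{a,0}\,1$. Write $p=q^{-1}a\alpha_i$, $A(u)=E(p,u)$ and $A=A(0)$. Then
$$
\beta_a(u)\beta_a(v)\,1=Y_{i,a}(u)Y_{i,a}(v)\Bigl((u-v)\bigl(1+A(u)^{-1}A(v)^{-1}\bigr)+A(v)^{-1}-A(u)^{-1}\Bigr).
$$
The coefficient of $u^1v^0$ is the block
$$
\Phi_i(m)=m\bigl(1+p^{(1)}A^{-1}+A^{-2}\bigr).
$$
Its middle term is the derivative anticipated in \cite[Section 2.5]{FJM1}.

\subsection{The case of $\gl_{2,1}$}\label{sec nine}
Let $I=\{1,2\}$ and $\sigma_{12}=\sigma=q_1$. As in \cite{FJM1}, we write $\bs1_{a,b}^{c}=Y_{1,a}Y_{1,b}Y_{1,c}^{-1}$, and so on. Thus
$$
A_{1,a}=\bs1_{qa}^{q^{-1}a}\,\bs2_{\sigma a}^{\sigma^{-1}a},\qquad
A_{2,a}=\bs1_{\sigma a}^{\sigma^{-1}a}\,\bs2_{qa}^{q^{-1}a}.
$$
Consider the following monomials of degree zero:
\begin{align*}
m_1&=\bs1_{q^2}^{\sigma^{-2}}\,\bs2_{\sigma q}^{\sigma^{-1}q^{-1}},&
m_2&=\bs1_{q^{-2}}^{\sigma^{-2}}\,\bs2_{\sigma^{-1}q}^{\sigma q^{-1}},&
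m_3&=\bs1_{1,q^2}^{\sigma^2,\sigma^{-2}}\,\bs2_{\sigma q^{-1}}^{\sigma^{-1}q^{-1}},\\
m_4&=\bs1_{q^{-2},q^2}^{\sigma^2,\sigma^{-2}},&
m_5&=\bs1_{q^{-2},1}^{\sigma^2,\sigma^{-2}}\,\bs2_{\sigma^{-1}q}^{\sigma q},&
m_6&=\bs1_{q^2}^{1}\,\bs2_{\sigma q}^{\sigma^{-1}q},\\
m_7&=\bs1_{q^{-2}}^{1}\,\bs2_{\sigma^{-1}q^{-1}}^{\sigma q^{-1}},&
m_8&=\bs1_{q^2}^{\sigma^2}\,\bs2_{\sigma q^{-1}}^{\sigma^{-1}q},&
m_9&=\bs1_{q^{-2}}^{\sigma^2}\,\bs2_{\sigma^{-1}q^{-1}}^{\sigma q}.
\end{align*}
Set
$$
\chi^9=m_1-m_2+m_3+m_4+m_5-m_6-m_7-m_8+m_9 .
$$

\begin{prop}\label{nine}
The series $\chi^9$ is a generalized $qq$-character. It is not a finite linear combination of locally finite tame $qq$-characters.
\end{prop}
\begin{proof}
In color $2$ we have
$$
\chi^9=(m_1+m_3)-(m_2+m_7)+m_4+(m_5+m_9)-(m_6+m_8),
$$
where the five summands are $B_2(m_1)$, $B_2(m_2)$, $B_2(m_4)$, $B_2(m_5)$ and $B_2(m_6)$. In color $1$ we have
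\begin{align*}
m_1-m_2&=B_1(m_1)-B_1(m_1A_{1,q}^{-1}),& m_3+m_4+m_5&=B_1(m_3),\\
m_8-m_9&=B_1(m_8)-B_1(m_8A_{1,q}^{-1}),& m_6+m_7&=B_1(m_6).
\end{align*}
So $d_1\chi^9=d_2\chi^9=0$ by Proposition \ref{tame}.

The part of $\chi^9$ in the $1$-class of $m_6$ is $-B_1(m_6)$, and this block has a jump. For a linear combination of tame $qq$-characters, the same part is a combination of blocks without jumps. Since the $B_1(m)$ are linearly independent, the second claim follows.
\end{proof}

\subsection{Combinatorial fusion}
The fusion $\chi_1*\chi_2$ of \cite[Section 2.5]{FJM1} keeps the products of monomials on which a certain integer pairing is maximal. Conjecture 2.2 there says that the fusion of two simple tame $qq$-characters is a tame $qq$-character, provided that all its exponents are $0,\pm1$ and all its non-zero coefficients are one.

In type $\gl_{2,1}$, take $\chi_1=B_1(m)$ with $m=\bs1_{1,q^2}\,\bs2^{\sigma^{-1}q^{-1},\sigma^{-1}q}$, and $\chi_2=\bs1^1$. In $\chi_1$ all variables of color $2$ are inverses, so both are simple tame $qq$-characters. Relative to the first monomial, the pairings of the three monomials of $\chi_1$ with $\chi_2$ are the constant terms of $0$, $q^2-1$ and $q^2-q^{-2}$. Hence
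$$
\chi_1*\chi_2=\bs1_{q^2}\,\bs2^{\sigma^{-1}q^{-1},\sigma^{-1}q}+\bs1_{q^{-2}}\,\bs2^{\sigma q^{-1},\sigma q}.
$$
Both monomials have a particle of color $1$, and they differ by two affine roots. So this sum is not a tame $qq$-character, and the conjecture fails. The difference of the two monomials is a generalized $qq$-character.

\section{Free field realization}\label{sec ff}
We now give $q,q_1,\dots$ multiplicatively independent values in $\C^\times$, and fix their logarithms. This defines $\gamma^x$ for $\gamma\in\Gamma$ and $x\in\C$. We write $f^{[x]}$ for the value of $f\in\K$ at $\gamma\mapsto\gamma^x$, and put $\sigma_{ij}=q^{k_{ij}}$. As in \cite{FJM1}, we assume that $C^{[n]}$ is invertible for all integers $n\neq0$.

\subsection{Vertex operators}
We use the Heisenberg algebra of \cite[Section 6.1]{FJM1}. Its oscillators satisfy
$$
\sss_{i,n}=-\sum_j\frac{c_{ij}^{[n]}}{q^n-q^{-n}}\,\ssy_{j,n},\qquad
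[\sss_{i,n},\ssy_{j,n'}]=\frac1n\,\delta_{ij}\delta_{n+n',0}\qquad(n,n'\neq0).
$$
Its zero modes satisfy $[\sss_{i,0},Q_{\sss_j}]=k_{ij}$ and $[\sss_{i,0},Q_{\ssy_j}]=[\ssy_{j,0},Q_{\sss_i}]=-\delta_{ij}$. The basic vertex operators are
$$
S_i(z)=e^{Q_{\sss_i}}z^{\sss_{i,0}}:e^{\sum_{n\neq0}\sss_{i,n}z^{-n}}:\,,\qquad
Y_i(z)=e^{Q_{\ssy_i}}z^{\ssy_{i,0}}:e^{\sum_{n\neq0}\ssy_{i,n}z^{-n}}:\,.
$$
The contraction of $S_i(w)Y_j(z)$ is $(w-z)^{-\delta_{ij}}$, and that of $Y_j(z)S_i(w)$ is $(z-w)^{-\delta_{ij}}$. The screening operators are $S_i=\int S_i(w)\,dw$.

Put $\nu_i=\sss_{i,0}+\sum_jk_{ij}\ssy_{j,0}$ and $Q'_i=Q_{\sss_i}+\sum_jk_{ij}Q_{\ssy_j}$. Both vanish if the matrix $(k_{ij})$ is invertible. In general, $\nu_i$ commutes with all screening currents. We let our operators act on Fock spaces on which the $\nu_i$ take fixed values, and regard the $\nu_i$ as numbers. Shifting $\nu_i$ also covers the modified screening operators $\int w^cS_i(w)\,dw$ used in \cite{FJM1}.

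Let $\hat P=R^I+\sum_iRs_i$. For $p=\sum_jp_jy_j\in\hat P$ the functions $p_j^{[x]}$ are regular at $x=0$, and we set
$$
\phi_p(z)=\sum_j\Bigl(p_j^{[0]}\bigl(Q_{\ssy_j}+\ssy_{j,0}\log z\bigr)+\partial_xp_j^{[x]}\big|_{x=0}\,\ssy_{j,0}+\sum_{n\neq0}p_j^{[-n]}\ssy_{j,n}z^{-n}\Bigr).
$$
This expression is additive in $p$, and $\phi_{ap}(z)=\phi_p(az)$. We have
$$
Y_i(z)=\,:e^{\phi_{y_i}(z)}:\,,\qquad S_i(z)=\,:e^{Q_i'}z^{\nu_i}e^{\phi_{s_i}(z)}:\,.
$$
Let $\hat\cY\subset\cA$ be the subalgebra generated by the coefficients of $E(p,u)$, $p\in\hat P$. Define a linear map $V$ on $\hat\cY$ by
$$
V\Bigl(\prod_rE(p_r,u_r)\Bigr)=\,:\exp\sum_r\phi_{p_r}(e^{u_r}z):\,.
$$
For a monomial $m$, the operator $V(m)$ is the vertex operator $V_m(z)$ of \cite{FJM1}. The space $V(\cY)$ is spanned by all normally ordered products of the $Y_i(az)^{\pm1}$ and of their derivatives in $\log z$. By a \emph{current} we mean the image under $V$ of a locally finite series.

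\begin{lem}\label{inj}
The map $V$ is injective on $\hat\cY$.
\end{lem}
\begin{proof}
An element of $\hat\cY$ is a polynomial in $e^{\pm p_r}$ and $p_r^{(k)}$, where the $p_r$ form a basis of a finitely generated subgroup of $\hat P$. Apply its image to a highest weight vector, and disregard the shift of the zero modes. Then $e^{p_r}$ becomes a non-zero multiple of $\exp\ell_{r,0}$, and $p_r^{(k)}$ becomes $\ell_{r,k}$ plus a constant, where
$$
\ell_{r,k}=\frac1{k!}\sum_j\sum_{n>0}n^k\,(p_r)_j^{[n]}\,z^n\,\ssy_{j,-n}.
$$
The vectors $(q-q^{-1})p_r\in R^I$ are linearly independent. So are the sequences $(n^k\gamma^n)_{n>0}$, where $k\geq0$, $\gamma\in\Gamma$. Hence the $\ell_{r,k}$ are linearly independent linear forms in the creation operators. It follows that the $\exp\ell_{r,0}$ and the $\ell_{r,k}$, $k\geq1$, are algebraically independent.
\end{proof}

Let $X$ be a product \eqref{X} of degree $h$. The contractions of $S_i(w)V(X)$ and $(-1)^{h_i}V(X)S_i(w)$ are two expansions of one rational function of $w$. The graded commutator $[S_i,V(X)]$ is therefore the sum of the residues at its poles $w=az$. Substituting $w=ae^uz$, we find that it equals $z^{1+\nu_i-h_i}e^{Q_i'}V(D_iX)$, where
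\begin{equation}\label{D}
D_iX=\sum_a\res_{u=0}\ (ae^u)^{1+\nu_i}\prod_{r:\,j_r=i}(ae^u-b_re^{v_r})^{-n_r}\ S_{i,a}(u)\,X\,du .
\end{equation}
As before, we expand in the $v_r$ first.

A current \emph{formally commutes} with $S_i$ if these residues add up to zero. For an infinite sum this is required in each $i$-class. By Lemma \ref{inj}, the current $V(\chi)$ formally commutes with $S_i$ if and only if $D_i\chi=0$.

\subsection{Bosonization of generalized $qq$-characters}
For $\gamma\neq1$ put
$$
[\gamma]=\varepsilon(\gamma)\bigl(\gamma^{1/2}-\gamma^{-1/2}\bigr).
$$
This is a non-zero number, and $[\gamma^{-1}]=[\gamma]$.

\begin{thm}\label{main}
Let $C$ be any Cartan matrix of fermionic type, and let $h$ be any degree. There is an invertible linear map $\cB$ on series of degree $h$, acting term by term, with the following properties.
\begin{enumerate}
\item For a locally finite series $\chi$, the current $T_\chi(z)=V(\cB\chi)$ formally commutes with $S_i$ if and only if $d_i\chi=0$. Consequently, $\chi\mapsto T_\chi(z)$ is a bijection from generalized $qq$-characters onto currents which formally commute with all screening operators.
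\item We have $\cB(mf)=\kappa_m\,m\,(f+f')$, where $\kappa_m\in\C^\times$ and the polynomial $f'$ has smaller degree than $f$. In particular, $\cB(m)=\kappa_mm$.
\item Let $m_0=\prod Y_{i,a}^{w_{i,a}}$ and $m=m_0\prod A_{i,a}^{-x_{i,a}}$. Set $w_i=\sum_aw_{i,a}a$ and $x_i=\sum_ax_{i,a}a$ in $R$, and define integers $N_\gamma$ by
$$
\sum_\gamma N_\gamma\gamma=(q-q^{-1})\Bigl(\sum_i(x_i\bar w_i-\bar x_iw_i)+\sum_{i,j}c_{ij}x_i\bar x_j\Bigr).
$$
Then
\begin{equation}\label{kappa}
\frac{\kappa_m}{\kappa_{m_0}}=\prod_{i,a}\bigl((-1)^{h_i}q^{2\nu_i+1-h_i}\bigr)^{x_{i,a}}\prod_{\{\gamma,\gamma^{-1}\},\ \gamma\neq1}[\gamma]^{-N_\gamma},
\end{equation}
where the last product contains one factor for each unordered pair.
\end{enumerate}
\end{thm}
\begin{proof}
Define a form on $\K^I$, linear in the first argument and antilinear in the second with respect to $f\mapsto\bar f$, by $\langle s_i,y_j\rangle=\delta_{ij}$. The matrix $\langle s_i,s_j\rangle=-c_{ij}/(q-q^{-1})$ is symmetric and fixed by the involution. Hence $\langle p',p\rangle=\overline{\langle p,p'\rangle}$.

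\smallskip

{\it The regular part of the contraction.} For $\gamma\in\Gamma$ define $g_\gamma(u)\in\C[[u]]$ by
$$
\gamma^{1/2}e^{u/2}-\gamma^{-1/2}e^{-u/2}=\omega(\gamma,u)\,e^{g_\gamma(u)} .
$$
Both the left hand side and $\omega$ change sign under $(\gamma,u)\mapsto(\gamma^{-1},-u)$. So we can choose the logarithms such that $g_{\gamma^{-1}}(-u)=g_\gamma(u)$ and $g_1(0)=0$. For $\gamma\neq1$ we have $e^{g_\gamma(0)}=[\gamma]$. Moreover,
\begin{equation}\label{split}
ae^u-be^v=(ae^u)^{1/2}(be^v)^{1/2}\,\omega(a/b,u-v)\,e^{g_{a/b}(u-v)} .
\end{equation}

Extend $\gamma\mapsto g_\gamma$ in any way to a $\Q$-linear map $\K\to\C[[u]]$, and replace $g_f(u)$ by $\frac12(g_f(u)+g_{\bar f}(-u))$. This does not change the values on $\Gamma$. Now the expression $g_{\langle p,p'\rangle}(u-u')$ is $\Q$-bilinear in $p,p'$ and symmetric under $(p,u)\leftrightarrow(p',u')$.

\smallskip

{\it The operator $\cG$.} We define a linear map $\cG$ on $\cA$ by
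\begin{equation}\label{G}
\cG\prod_rE(p_r,u_r)=\exp\Bigl(-\frac12\sum_{r,r'}g_{\langle p_r,p_{r'}\rangle}(u_r-u_{r'})\Bigr)\prod_rE(p_r,u_r).
\end{equation}
To see that it is well defined, choose a $\Q$-basis $\{f_\lambda\}$ of $\K^I$. Let $\partial_{\lambda,0}$ be the derivation which multiplies $e^p$ by the $\lambda$-th coordinate of $p$ and kills all $p^{(k)}$. Let $\partial_{\lambda,k}=\partial/\partial f_\lambda^{(k)}$ for $k\geq1$. Write $g_{\langle f_\lambda,f_\mu\rangle}(u-v)=\sum_{k,l\geq0}G^{kl}_{\lambda\mu}u^kv^l$, and put
$$
\Delta=\sum G^{kl}_{\lambda\mu}\,\partial_{\lambda,k}\partial_{\mu,l}.
$$
On the space of polynomials multiplied by a fixed $e^p$, the operator $\Delta$ is the scalar $g_{\langle p,p\rangle}(0)$ plus an operator which lowers the degree. Hence $\cG=e^{-\Delta/2}$ is defined and invertible, and it satisfies \eqref{G}. By \eqref{G}, both $\cG$ and $\cG^{-1}$ preserve $\cY$.

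\smallskip

{\it The operators $\Lambda_i$ and $\Theta$.} Any two $\Q$-linear maps $\lambda_0,\lambda_1:\K^I\to\C$ define an automorphism
$$
E(p,u)\mapsto e^{\lambda_0(p)+\lambda_1(p)u}E(p,u)
$$
of $\cA$, which preserves $\cY$. Let $\Lambda_i$ be such an automorphism for which $\lambda_0(p)$ and $\lambda_1(p)$ depend only on the $i$-th component of $p$, and
$$
\Lambda_iY_{i,b}(v)=(be^v)^{-1/2}\,Y_{i,b}(v)\qquad(b\in\Gamma).
$$
Then $\Lambda_iS_{i,a}(u)=(ae^u)^{1/2}S_{i,a}(u)$. The vectors $as_i$, where $a\in\Gamma$, $i\in I$, are linearly independent over $\Q$. So there is also such an automorphism $\Theta$ with
$$
\Theta S_{i,a}(u)=\tau(a)^{h_i}(ae^u)^{\mu_i}S_{i,a}(u),\qquad\mu_i=\nu_i+\frac{1-h_i}2,
$$
for all $i$ and $a$. We set $\cB=\cG\Theta$. Property (2) is clear from the construction.

\smallskip

{\it Proof of (1).} Let $X$ be a product \eqref{X} of degree $h$. We have $\langle as_i,by_j\rangle=\delta_{ij}a/b$. Also $\langle as_i,as_i\rangle=-1$, and $g_1(0)=0$. Therefore \eqref{G} gives
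$$
\Lambda_i\cG\bigl(S_{i,a}(u)X\bigr)=(ae^u)^{1/2}\prod_{r:\,j_r=i}\Bigl((b_re^{v_r})^{1/2}e^{g_{a/b_r}(u-v_r)}\Bigr)^{-n_r}\ S_{i,a}(u)\,\cG X .
$$
The series $\cG X$ is a scalar multiple of $X$, so we may substitute it for $X$ in \eqref{D}. Using \eqref{split} and the last identity, we obtain
$$
D_i\cG X=\Lambda_i\cG\sum_a\res_{u=0}\ (ae^u)^{\mu_i}\,\Omega_{i,a}\,S_{i,a}(u)\,X\,du .
$$
Now replace $X$ by its scalar multiple $\Theta X$, and use
$$
(ae^u)^{\mu_i}S_{i,a}(u)\,\Theta X=\tau(a)^{h_i}\,\Theta\bigl(S_{i,a}(u)X\bigr).
$$
Comparing with \eqref{d}, we arrive at
\begin{equation}\label{intertwine}
D_i\,\cB=\Lambda_i\,\cG\,\Theta\,d_i .
\end{equation}
The operators $\Lambda_i,\cG,\Theta$ are invertible and do not change the exponential $e^p$ of a term. So \eqref{intertwine} extends to locally finite series, and $D_i\cB\chi=0$ if and only if $d_i\chi=0$. The map $\cB$ preserves the set of monomials of a series, so it is a bijection on locally finite series. This proves (1).

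\smallskip

{\it Proof of (3).} Write $m_0=e^{p_0}$ and $m=e^p$, where $p_0=\sum_iw_iy_i$ and $p=p_0-\sum_ix_i\alpha_i$. The map $\Theta$ multiplies $A_{i,a}^{-1}=S_{i,qa}/S_{i,q^{-1}a}$ by $(-1)^{h_i}q^{2\mu_i}$. This gives the first product in \eqref{kappa}.

The map $\cG$ contributes $\exp(-\frac12g_N(0))$, where $N=\langle p,p\rangle-\langle p_0,p_0\rangle$. We have
$$
\langle\alpha_i,y_j\rangle=-(q-q^{-1})\delta_{ij},\qquad\langle\alpha_i,\alpha_j\rangle=(q-q^{-1})c_{ij},
$$
and therefore $N=\sum_\gamma N_\gamma\gamma$. Since $N_\gamma=N_{\gamma^{-1}}$, $g_\gamma(0)=g_{\gamma^{-1}}(0)$ and $g_1(0)=0$, we get the second product.
\end{proof}

\noindent{\it Remark.} Identity \eqref{intertwine} is not special to fermions. Let $(b_{ij})$ be any non-degenerate matrix over $\K$ with $b_{ji}=\bar b_{ij}$. Put $s_i=\sum_jb_{ij}y_j$, and define $d_i$ and $D_i$ by \eqref{d} and \eqref{D}. Matrices of this kind describe the contractions of the bosonic screening currents of \cite{FR} and of the mixed systems in \cite{FJM2}. In the proof of \eqref{intertwine}, the equality $b_{ii}=-1$ was used only to compute the factor $(ae^u)^{1/2}$. In general this factor is $e^{c+c'u}$, with constants depending on $i$ and $a$, and it is absorbed in the choice of $\Theta$. \qed

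\subsection{Tame currents}
We first return to the setting of \cite[Theorem 6.1]{FJM1}.

\begin{cor}\label{direct}
Let $\chi=\sum_rm_r$ be any tame $qq$-character of degree $h$, and let
$$
T_\chi(z)=\sum_r\kappa_{m_r}V_{m_r}(z).
$$
For each $i$, the part of $T_\chi(z)$ corresponding to a product of elementary blocks of color $i$ formally commutes with $S_i$. In particular, if $\chi$ is locally finite, then $T_\chi(z)$ formally commutes with all screening operators.
\end{cor}
\begin{proof}
Each such product is an extended block. Apply Proposition \ref{tame} and Theorem \ref{main}.
\end{proof}

If two monomials of a product of blocks differ by the move of one particle, the cancellation of their residues fixes the ratio of their coefficients. The monomials of a simple $qq$-character are connected by such moves. So, for finite simple $\chi$, the numbers $\kappa_{m_r}$ are the coefficients of \cite{FJM1}, up to a common factor.

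\medskip

\noindent{\it Example.} In type D$(2,1;\alpha)$, let $m_0=\bs1^{q_1}_{q_1^{-1}}\bs2^{q_2}_{q_2^{-1}}\bs3^{q_3}_{q_3^{-1}}$ and $m=m_0A^{-1}_{1,q^{-1}q_1^{-1}}$. Then $N=q^2q_1^2+q^{-2}q_1^{-2}-q_1^2-q_1^{-2}$, and \eqref{kappa} gives
$$
\frac{\kappa_m}{\kappa_{m_0}}=-q\,\frac{q_1-q_1^{-1}}{qq_1-q^{-1}q_1^{-1}} .
$$
This agrees with the ratio $c_2^{18}/c_1^{18}$ in \cite[Section 6.5]{FJM1}. \qed

\medskip

Theorem \ref{main} and Proposition \ref{tame} also give the exact converse.

\begin{cor}\label{converse}
Let all colors be coupled. Let $T(z)=\sum_mc_mV_m(z)$ be a current without derivatives, whose contractions with the screening currents have at most simple poles. Then $T(z)$ formally commutes with all screening operators if and only if, for every $i$, the series $\sum_m(c_m/\kappa_m)\,m$ is a locally finite linear combination of extended blocks $B_i(m')$. \qed
\end{cor}

Extended blocks cannot be replaced here by products of elementary ones, as Proposition \ref{nine} shows.

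\begin{cor}\label{false}
In type $\gl_{2,1}$, the current $T_{\chi^9}(z)$ is a finite sum of degree zero with simple poles which formally commutes with both screening operators. It is not a finite linear combination of currents of locally finite tame $qq$-characters. \qed
\end{cor}

Explicitly, write $V_r=V_{m_r}(z)$ for the monomials of Section \ref{sec nine}, and put $\rho_k=\sigma q^k-\sigma^{-1}q^{-k}$. Up to a common factor,
$$
T_{\chi^9}(z)=\frac{q^{-2}V_1+q^2V_9}{\rho_1}-\frac{V_2+V_8}{\rho_{-1}}
+\frac{q^{-1}(V_6-V_3)+q(V_7-V_5)}{\rho_0}+\frac{(q+q^{-1})\rho_0}{\rho_1\rho_{-1}}\,V_4 .
$$
The commutation can also be checked by hand. For $S_1$ the residues cancel in the pairs $(1,2)$, $(3,4)$, $(3,5)$, $(4,5)$, $(6,7)$, $(8,9)$. For $S_2$ they cancel in the pairs $(1,3)$, $(2,7)$, $(5,9)$, $(6,8)$.

\subsection{Currents with a given top term}
The map $\cB$ is invertible on the terms with a fixed monomial. So Theorem \ref{alg} has the following consequence.

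\begin{cor}\label{top}
Let $C$ be any Cartan matrix of fermionic type, and let $m_+f$ be any term. There is a current
$$
V(m_+f)+\sum_{m}V(mf_m),
$$
where $m\neq m_+$ runs over monomials of the form \eqref{cone}, which formally commutes with all screening operators. If all colors are coupled, then $X\mapsto V(\cB\,\Pi^{-1}X)$ is a bijection from the line-finite series in $\cO$ onto the commuting currents $V(\chi)$ with $\chi\in\cO$ line-finite. \qed
\end{cor}

\end{document}
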